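\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\Delta(\varepsilon)}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Symmetric Subsets and the Exponential Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\De$ be the measure of the largest symmetric subset that one can guarantee
inside every subset of $[0,1)$ of measure $\e$. We give a short proof of all five
parts of Martin and O'Bryant's theorem bounding $\De$, using neither Fourier
analysis nor machine computation. The quadratic lower bounds come from weighting
sums and differences by $e^{-|t|}$, and the upper bounds from a single random
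rounding argument.

The proof gives $\De\ge0.64\e^2$ in place of $\De\ge0.591389\e^2$. It also recovers
by hand the autoconvolution constant $1.28$, which Cloninger and Steinerberger
obtained by a large computer search.
\end{abstract}

\section{Introduction}

Call a set $C\subseteq\R$ \emph{symmetric} if $C=c-C$ for some real number $c$. How
large a symmetric subset must a set of given measure contain? Write $\lambda$ for
Lebesgue measure, and let $D(A)$ be the supremum of $\lambda(C)$ over the symmetric
sets $C\subseteq A$. (All sets and functions in this paper are measurable.) Martin
and O'Bryant~\cite{MO02} introduced the function
\[
  \De:=\inf\{D(A)\colon A\subseteq[0,1),\ \lambda(A)=\e\}.
\]
The largest subset of $A$ preserved by $x\mapsto c-x$ is $A\cap(c-A)$, whose measure
is $1_A*1_A(c)$. Hence $D(A)=\|1_A*1_A\|_\infty$, and the problem is one about
autoconvolutions.

\subsection{Results}

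Our purpose is to give a simple proof of the main theorem of~\cite{MO02}.

\begin{thm}[Martin and O'Bryant]\label{main.thm}
The function $\Delta$ has the following properties:
\begin{enumerate}
\item $\De=2\e-1$ for $\frac{11}{16}\le\e\le1$, and $\De\ge2\e-1$ for
      $\frac12\le\e\le\frac{11}{16}$;
\item $\De\ge0.591389\e^2$ for $0<\e\le1$;
\item $\De\ge0.5546\e^2+0.088079\e^3$ for $0<\e\le1$;
\item $\De\le\frac{96}{121}\e^2<0.7934\e^2$ for $0<\e\le\frac{11}{16}$;
\item $\De\le\frac{\pi\e^2}{(1+\sqrt{1-\e})^2}=\frac\pi4\e^2+O(\e^3)$ for $0<\e\le1$.
\end{enumerate}
\end{thm}

Parts (ii) and (iii) are proved in Corollary~\ref{lower.cor}, parts (i) and (iv) in
Corollary~\ref{step.cor}, and part (v) in Corollary~\ref{root.cor}. Beyond basic
integration theory, the only result we quote is Hoeffding's inequality.

Most of the work in~\cite{MO02} goes into (ii) and (iii). We deduce both from the
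following stronger statement, whose proof takes about a page.

\begin{thm}\label{auto.thm}
If $f$ is a bounded nonnegative function that vanishes outside an interval of
length $L$, then
\[
  \|f*f\|_\infty\ge\frac{16}{25L}\,\|f\|_1^2 .
\]
\end{thm}

\subsection{Comparison with Earlier Proofs}

Inequalities of this kind are usually quoted with $L=\frac12$, so that the trivial
constant is $1$ and that of Theorem~\ref{auto.thm} is $1.28$. The original proof of
(ii) reaches $1.182778$. It combines a rearrangement bound for a Fourier coefficient
with a numerically optimized kernel having $10^4$ linear pieces on each side, and
(iii) requires a separate argument.

Yu~\cite{Yu}, working with sets of integers, had the idea of counting small sums and
small differences together. Martin and O'Bryant~\cite{MO09} simplified his method and
obtained $1.262$. The shortest earlier route to (ii) and (iii) that we know is the
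remark after Lemma~3.3 of~\cite{MO09}, which gives $1.25087$. It uses Fourier series
with two different periods, and a kernel whose coefficients are squares of Bessel
functions and whose $L^2$ norm is evaluated numerically. Matolcsi and
Vinuesa~\cite{MV} raised the constant to $1.2748$, and estimated that with this
kernel the argument stops near $1.276$. Theorem~\ref{auto.thm} itself is due to
Cloninger and Steinerberger~\cite{CS}, whose proof took roughly $20{,}000$ hours of
processor time. Larger constants have since been certified by computer; for example,
Kim and Pilanci~\cite{KP} obtain $1.2937$.

We keep Yu's idea, along with two later observations: the $L^2$ estimate for
differences in \cite[Lemma~3.2]{MO09}, and the remark in~\cite[Section~3]{MV} that
the combined count is the squared norm of a smoothing of the even part of $f$. Our
contribution is to give up compactly supported kernels and use $e^{-|t|}$ on the real
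line. With this choice the method needs only two quadratic inequalities and a few
integrals of exponentials, and it gives a better constant.

For the upper bounds, \cite{MO02} passes through generalized Sidon sets. It uses an
explicit family of such sets, two random constructions, a product construction, and
the monotonicity of $\De/\e^2$. We use the same two underlying examples, but insert
them directly into one rounding statement, Proposition~\ref{rounding.prop}. Random
rounding is standard in this subject: it is applied to particular densities
in~\cite{MO02} and to general ones in~\cite{CV,CRV}.

\section{Easy Properties of $\De$}

Let $\mathcal P$ be the class of functions $p\colon\R\to[0,1]$ that vanish outside
$[0,1)$, and put $D(p):=\|p*p\|_\infty$. Since $p*p-q*q=(p-q)*(p+q)$, we have
\begin{equation}\label{stable.eq}
  |D(p)-D(q)|\le2\|p-q\|_1\qquad(p,q\in\mathcal P).
\end{equation}
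This gives a quick proof of two facts from~\cite[Section~3]{MO02}.

\begin{lem}\label{lipschitz.lem}
We have $|\Delta(x)-\Delta(y)|\le2|x-y|$ for $x,y\in[0,1]$. Consequently
$\De\ge2\e-1$ for $0\le\e\le1$.
\end{lem}

\begin{proof}
A set $A\subseteq[0,1)$ of measure $x$ contains, or is contained in, a set
$B\subseteq[0,1)$ of measure $y$. By Eq.~\eqref{stable.eq},
$\Delta(y)\le D(B)\le D(A)+2|x-y|$. Take the infimum over $A$, and then exchange $x$
and $y$. The second assertion follows because $\Delta(1)=1$.
\end{proof}

Given $a=(a_0,\dots,a_{n-1})\in[0,1]^n$, let $p_a\in\mathcal P$ be the step function
equal to $a_i$ on $I_i:=[\frac in,\frac{i+1}n)$. The convolution $1_{I_i}*1_{I_j}$
equals $\frac1n$ at $\frac{i+j+1}n$, vanishes at the other multiples of $\frac1n$,
and is linear between consecutive multiples. Thus $p_a*p_a$ is largest at a multiple
of $\frac1n$, and
\begin{equation}\label{step.eq}
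  D(p_a)=\frac1n\max_k\sum_{i+j=k}a_ia_j .
\end{equation}

\section{Lower Bounds for $\De$}

Integrals without limits are taken over $\R$. Set $K(t):=e^{-|t|}$, and note that
\[
  \int K=2,\qquad\int K^2=1 .
\]
We work on the interval $[-4,4]$, whose length is chosen to suit this kernel.

\subsection{The Kernel}

\begin{lem}\label{kernel.lem}
If $h$ is a bounded nonnegative function that vanishes outside $[-4,4]$, then
\[
  \iint K(x-y)h(x)h(y)\,dx\,dy\ge\frac15\Big(\int h\Big)^2 .
\]
\end{lem}

\begin{proof}
Put $u(t):=\int_{-\infty}^te^{x-t}h(x)\,dx$. Since
\[
  \int_{\max\{x,y\}}^\infty e^{x-t}e^{y-t}\,dt=\tfrac12K(x-y),
\]
the double integral in the lemma equals $2\int u^2$. Let $v(t)$ equal $0$ for $t<-4$,
equal $1$ for $|t|\le4$, and equal $2e^{4-t}$ for $t>4$. Then $\int v^2=8+2=10$, and
for every $x\in[-4,4]$,
\[
  \int_x^\infty e^{x-t}v(t)\,dt=(1-e^{x-4})+e^{x-4}=1 .
\]
Multiplying by $h(x)$ and integrating gives $\int uv=\int h$. By the Cauchy--Schwarz
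inequality, $(\int h)^2\le10\int u^2$, which is the claim.
\end{proof}

We remark that this lemma is known in another language: it expresses the fact that a
segment of length $8$ has magnitude $1+\frac82=5$ (see~\cite{LW,W}). The proof above
is a weighted form of the smoothing argument of Erd\H os and Tur\'an~\cite{ET}.
Weights playing the role of $v$ are used for Sidon sets in~\cite{COT,HZ}.

\subsection{The Main Bound}

\begin{proof}[Proof of Theorem~\ref{auto.thm}]
The inequality is unaffected by translating, dilating, or taking a positive multiple
of $f$. We may therefore assume that $f$ vanishes outside $[-4,4]$ and that
$\int f=1$, and we must show that $M:=\|f*f\|_\infty\ge\frac2{25}$.

Write $\tilde f(x):=f(-x)$, and let
\[
  s:=f*f,\qquad d:=f*\tilde f
\]
be the densities of sums and of differences. Each is nonnegative, has integral $1$,
and vanishes outside $[-8,8]$. Apply Lemma~\ref{kernel.lem} to $h=f+\tilde f$, which
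has integral $2$. Because $K$ is even, two of the four terms in the double integral
equal $\int Ks$ and the other two equal $\int Kd$. Hence
\begin{equation}\label{both.eq}
  \int Ks+\int Kd\ge\frac25 .
\end{equation}

Clearly $\int Ks\le2M$. To treat the differences, observe that $\int d^2$ and
$\int s^2$ both equal $(f*f*\tilde f*\tilde f)(0)$, so that
\[
  \int d^2=\int s^2\le M\int s=M .
\]
Also $\int_{-8}^8(1+4K)^2\le16+8\cdot2+16\cdot1=48$. The inequality
$xy\le12x^2+\frac1{48}y^2$ now gives
\[
  1+4\int Kd=\int_{-8}^8d\cdot(1+4K)
  \le12\int d^2+\frac1{48}\int_{-8}^8(1+4K)^2\le12M+1 ,
\]
that is, $\int Kd\le3M$. Thus Eq.~\eqref{both.eq} yields $2M+3M\ge\frac25$, and
$M\ge\frac2{25}$.
\end{proof}

The theorem extends to all nonnegative integrable $f$ supported on the interval:
apply it to $\min\{f,N\}$ and let $N\to\infty$.

\begin{cor}\label{lower.cor}
We have $\De\ge0.64\e^2$ for $0\le\e\le1$. Moreover, parts (ii) and (iii) of
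Theorem~\ref{main.thm} hold.
\end{cor}

\begin{proof}
Theorem~\ref{auto.thm} with $f=1_A$ and $L=1$ gives the first assertion, and hence
(ii). It also gives (iii) for $\e\le0.9$, since $0.5546+0.9\cdot0.088079<0.64$. For
$\e>0.9$, Lemma~\ref{lipschitz.lem} gives $\De>0.8$, while the right-hand side of
(iii) is less than $0.65$.
\end{proof}

\subsection{A Discrete Consequence}

A set of integers is a $B^*[g]$ set if no integer is the sum of more than $g$ ordered
pairs of its elements. Let $R(g,n)$ be the largest size of such a set in
$\{1,\dots,n\}$. The following corollary contains the uniform bound
$R(g,n)\le1.30036\sqrt{gn}$ of~\cite{MO02}. We do not revisit the other discrete
results of that paper.

\begin{cor}
For all positive integers $g$ and $n$, we have $R(g,n)\le\frac54\sqrt{gn}$.
\end{cor}

\begin{proof}
Given a $B^*[g]$ set $S\subseteq\{1,\dots,n\}$, put $a_i:=1_S(i+1)$. By
Eq.~\eqref{step.eq} and Theorem~\ref{auto.thm},
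$g/n\ge D(p_a)\ge\frac{16}{25}(|S|/n)^2$.
\end{proof}

\section{Upper Bounds for $\De$}

\subsection{From Functions to Sets}

We first show that $\De$ does not change if functions with values in $[0,1]$ are
allowed to compete with sets. We use Hoeffding's inequality~\cite{H}: if $Z$ is a sum
of at most $n$ independent random variables with values in $[0,1]$, then
$\Pr[\,|Z-\E Z|\ge t\,]\le2e^{-2t^2/n}$ for all $t>0$.

\begin{prop}\label{rounding.prop}
If $p\in\mathcal P$ and $\int p=\e$, then $\De\le D(p)$.
\end{prop}

\begin{proof}
Let $n$ be large, and let $a_i$ be the average of $p$ on $I_i$ for $0\le i<n$. Choose
independent random variables $X_i\in\{0,1\}$ with $\E X_i=a_i$. Each of the $2n$ sums
\[
  Y:=\sum_iX_i,\qquad
  Z_k:=\sum_{\substack{i+j=k\\ i<j}}X_iX_j\quad(0\le k\le2n-2)
\]
has at most $n$ terms. The terms of each sum are independent, since distinct pairs
$\{i,j\}$ with the same sum are disjoint. Once $4ne^{-2n^{1/3}}<1$, Hoeffding's
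inequality provides an outcome in which all $2n$ sums lie within $n^{2/3}$ of their
means. Fix such an outcome, and let $A$ be the union of the $I_i$ with $X_i=1$. Then
$|\lambda(A)-\e|\le n^{-1/3}$, and for every $k$,
\[
  \sum_{i+j=k}X_iX_j\le2Z_k+1\le\sum_{i+j=k}a_ia_j+3n^{2/3}.
\]
Using Lemma~\ref{lipschitz.lem}, Eq.~\eqref{step.eq}, and Eq.~\eqref{stable.eq} in
turn, we find that
\begin{align*}
  \De\le D(A)+2n^{-1/3}&\le D(p_a)+5n^{-1/3}\\
     &\le D(p)+2\|p-p_a\|_1+5n^{-1/3}.
\end{align*}
Finally, $\|p-p_a\|_1\to0$ as $n\to\infty$. This is clear for continuous functions on
$[0,1]$, and follows in general because these are dense in $L^1[0,1]$ and averaging
does not increase the $L^1$ norm.
\end{proof}

\subsection{Two Examples}

Both of the following examples come from~\cite[Section~6]{MO02}, where the use of
$x^{-1/2}$ is attributed to Schinzel.

\begin{cor}\label{step.cor}
Parts (i) and (iv) of Theorem~\ref{main.thm} hold.
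\end{cor}

\begin{proof}
Take $a=(1,0,\frac12,1,0,1,1,1)$, so that $\int p_a=\frac{11}{16}$. For
$k=0,1,\dots,14$, the sums $\sum_{i+j=k}a_ia_j$ are
\[
  1,\ 0,\ 1,\ 2,\ \tfrac14,\ 3,\ 3,\ 3,\ 3,\ 3,\ 3,\ 2,\ 3,\ 2,\ 1,
\]
and so $D(p_a)=\frac38$ by Eq.~\eqref{step.eq}. For $0<\e\le\frac{11}{16}$, the
function $\frac{16\e}{11}p_a$ lies in $\mathcal P$ and has integral $\e$.
Proposition~\ref{rounding.prop} gives
\[
  \De\le\frac38\Big(\frac{16\e}{11}\Big)^2=\frac{96}{121}\e^2,
\]
which is (iv). In particular $\Delta(\frac{11}{16})\le\frac38$, so for
$\e\ge\frac{11}{16}$ Lemma~\ref{lipschitz.lem} gives
$\De\le\frac38+2(\e-\frac{11}{16})=2\e-1$. The same lemma gives $\De\ge2\e-1$ for
every $\e$, and (i) follows.
\end{proof}

\begin{cor}\label{root.cor}
Part (v) of Theorem~\ref{main.thm} holds.
\end{cor}

\begin{proof}
Put $\alpha:=1-\sqrt{1-\e}=\e/(1+\sqrt{1-\e})$. Let $p(x):=\min\{1,\alpha/\sqrt x\}$
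for $0<x<1$, and $p(x):=0$ otherwise. Then $\int p=\alpha^2+2\alpha(1-\alpha)=\e$.
The convolution $p*p(c)$ vanishes for $c\le0$, while for $c>0$,
\[
  p*p(c)\le\alpha^2\int_0^c\frac{dx}{\sqrt{x(c-x)}}=\pi\alpha^2 .
\]
Hence $\De\le\pi\alpha^2$ by Proposition~\ref{rounding.prop}. The expansion in (v)
follows from $\alpha=\frac\e2+O(\e^2)$.
\end{proof}

This completes the proof of Theorem~\ref{main.thm}.

\section{Some Further Questions}

We chose $e^{-|t|}$ because it makes every integral elementary, and we do not claim
that it is optimal. What is the best constant that the proof of
Theorem~\ref{auto.thm} can give when $K$ ranges over all nonnegative positive
definite kernels, with no restriction on their support?

By Proposition~\ref{rounding.prop}, $\De$ is the infimum of $D(p)$ over all
$p\in\mathcal P$ with integral $\e$. A single such function with $\e<\frac{11}{16}$
and $D(p)=2\e-1$ would therefore extend the range of equality in
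Theorem~\ref{main.thm}(i). Can this formulation be used to find the least $\e$ with
$\De=2\e-1$, as asked in~\cite{MO02}?

\end{document}
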